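\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\fa}{\mathsf{a}}
\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\vc}{\boldsymbol{c}}
\newcommand{\vf}{\boldsymbol{f}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\fro}[1]{\lVert#1\rVert_{\mathsf F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

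\title{A Non-Hermitian Equivalence Principle for Random Inner-Product Kernel Matrices with Polynomial Scalings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu and Yau determined the limiting spectrum of the symmetric matrix obtained by applying a real kernel to the inner products of $n\asymp d^\ell$ random unit vectors in $\R^d$. We remove self-adjointness from their theorem. The kernel may be any complex-valued function that is square integrable for the Gaussian measure. The rows and columns may be indexed by identical, correlated or independent data, and $\ell$ may be any positive real number.

We prove that the complex eigenvalues have the same limiting distribution as those of a linear combination of a non-Hermitian Wishart matrix and independent elliptic Gaussian matrices. The limit is a Brown measure. It reduces to the free convolution of Lu and Yau in the real symmetric case, and it includes circular and elliptic laws. The main task is to control the small singular values of a matrix whose $n^2$ entries, possibly discrete, depend on only $O(nd)$ random parameters.
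\end{abstract}

\tableofcontents

\section{Introduction}

Let $\alpha\in[0,1]$, and let $(g_i,g_i')_{i\ge1}$ be independent, jointly Gaussian pairs of standard normal vectors in $\R^d$ with $\EE\, g_i(g_i')\T=\alpha I$. The data vectors $x_i=g_i/\norm{g_i}$ and $y_i=g_i'/\norm{g_i'}$ are uniform on the unit sphere. For a kernel $f_d:\R\to\CC$, we study the $n\times n$ matrix
\begin{equation}\label{eq:A}
A_{ij}=\begin{cases} n^{-1/2} f_d(\sqrt d\,x_i\T y_j)&\text{if } i\ne j,\\ 0&\text{if } i=j,\end{cases}
\end{equation}
and its empirical spectral distribution (ESD) $\varrho_A=\frac1n\sum_i\delta_{\lambda_i(A)}$, a probability measure on $\CC$. Throughout, $d\to\infty$ and
\begin{equation}\label{eq:scaling}
n/d^\ell\to\kappa\in(0,\infty)\qquad\text{for a fixed real }\ell>0.
\end{equation}

If $\alpha=1$, then $x_i=y_i$. If moreover $f_d$ is real and $\ell\in\N$, this is the model of Lu and Yau \cite{LY}. Their main theorem says that $A$ has the same limiting ESD as a combination of a shifted Wishart matrix and an independent GOE matrix. Self-adjointness is essential to their resolvent method, and it fails in two natural situations. An oscillatory kernel such as $e^{\mathrm i\omega x}$ gives a complex symmetric matrix. Two different data sets give a nonsymmetric matrix, as in the random feature model ($\alpha=0$). Lu and Yau conjectured that equivalence principles persist for the latter ensemble \cite[Section 3]{LY}. The work they cite concerns singular values and regression, and singular values do not determine the eigenvalues of a non-normal matrix.

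Our main contribution is an equivalence principle for the eigenvalues themselves. Let $\mu_k\in\CC$ be the Hermite coefficients of the kernel. Theorems~\ref{thm:poly} and \ref{thm:general} show that $A$ has the same limiting ESD as the matrix $B$ with zero diagonal and off-diagonal entries
\begin{equation}\label{eq:B}
B_{ij}=\frac{\mu_\ell}{\sqrt{nN_\ell}}(W\T W')_{ij}+\sum_{k>\ell}\mu_k(H_k)_{ij}.
\end{equation}
Here $N_\ell=\binom d\ell$, and the entries of $W,W'\in\R^{N_\ell\times n}$ form independent standard Gaussian pairs with correlation $\alpha^\ell$. The pairs $((H_k)_{ij},(H_k)_{ji})$, $i<j$, are centered real Gaussian with variances $1/n$ and correlation $\alpha^{2k}$, independent of each other and of $W,W'$. The first term is absent if $\ell\notin\N$. A fixed kernel needs no smoothness or growth condition beyond square integrability.

Section~\ref{sec:results} states the results, and Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:proof} proves the convergence of $\varrho_A$ from two propositions, which are established in the appendices. Section~\ref{sec:gauss} treats $B$, and Section~\ref{sec:summary} lists what remains open.

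\subsection{Notation}

\emph{Orthogonal polynomials}: We write $h_k$ for the orthonormal Hermite polynomials. The Gegenbauer polynomials $q_k=q_k^{(d)}$ are orthonormal for the law of $\xi=\sqrt d\,x_1\T y_2$, and their coefficients converge to those of $h_k$. The zonal harmonic $P_k(s)=q_k(\sqrt d\,s)/q_k(\sqrt d)$ satisfies
\[
\EE\, q_k(\sqrt d\,x\T u)q_k(\sqrt d\,x\T u')=P_k(u\T u'),\qquad \EE\,P_k(x\T u)^2=O(d^{-k})
\]
for uniform $x$ and unit vectors $u,u'$; see \cite[Appendix A]{LY}.

\emph{Matrices}: $\norm{\cdot}$ is the Euclidean or operator norm and $\fro{\cdot}$ is the Frobenius norm. Singular values are ordered as $\sigma_1\ge\sigma_2\ge\cdots$. For a subspace $V$, we set $\norm{\vb}_V=\max\{\abs{\vb\T v}:v\in V,\norm v=1\}$.

\emph{Asymptotics}: ``With high probability'' (w.h.p.) means with probability tending to one. Constants $c,C>0$ may depend on all fixed parameters, but not on $d$. We write $[t]=\{1,\dots,t\}$.

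\section{A Non-Hermitian Equivalence Principle}\label{sec:results}

\subsection{Polynomial Kernels}

We first describe the limit attached to a square-summable complex sequence $(\mu_k)$. Put $\theta=\sqrt{\ell!\,\kappa}$ if $\ell\in\N$. For each integer $k\ge\ell$, let $Y_k=\mu_k\,uu_k\T$, where $u,u_k\in\R^2$ are unit vectors with $u\T u_k=\alpha^k$. If $\ell\notin\N$, we set $\theta$, $\mu_\ell$ and $Y_\ell$ to zero. Let $\fa$ be the centered noncommutative random variable with free cumulants
\begin{equation}\label{eq:cum}
\mathsf k_2(\fa^{\epsilon_1},\fa^{\epsilon_2})=\sum_{k\ge\ell}\tr(Y_k^{\epsilon_1}Y_k^{\epsilon_2}),\qquad
\mathsf k_m(\fa^{\epsilon_1},\dots,\fa^{\epsilon_m})=\theta^{m-2}\tr(Y_\ell^{\epsilon_1}\cdots Y_\ell^{\epsilon_m})\quad(m\ge3),
\end{equation}
where $\epsilon_i\in\{1,*\}$.

It has a standard realization on the full Fock space over $\bigoplus_{k\ge\ell}\CC^{2\times2}$ \cite[Lecture 13]{NS}. One adds the creation operator of $(Y_k)_k$, the annihilation operator of $(Y_k^*)_k$, and the gauge operator of left multiplication by $\theta Y_\ell$ on the $\ell$th summand. The vacuum state $\tau$ is a trace on the algebra generated by $\fa$ and $\fa^*$, and
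\begin{equation}\label{eq:norm}
\norm{\fa}\le 2\big(\textstyle\sum_k\abs{\mu_k}^2\big)^{1/2}+\theta\abs{\mu_\ell}.
\end{equation}
Let $\nu_z$ be the law of $\abs{\fa-z}$. The Brown measure \cite{Brown} of $\fa$ is the probability measure $\varrho_\fa$ determined by
\[
U(z):=\int\log s\,\nu_z(\mathrm ds)=\int\log\abs{z-\zeta}\,\varrho_\fa(\mathrm d\zeta),\qquad z\in\CC.
\]

\begin{theorem}\label{thm:poly}
Let $f_d=\sum_{k\le L}\mu_kq_k$ with fixed complex coefficients, let $\alpha\in[0,1]$, and assume \eqref{eq:scaling}. Then $\varrho_A\to\varrho_\fa$ weakly almost surely, and $\varrho_B\to\varrho_\fa$ weakly in probability.
\end{theorem}

\begin{remark}
For $\alpha=1$ and real $\mu_k$, the operator $\fa$ is self-adjoint. By \eqref{eq:cum}, its Stieltjes transform solves
\[
-\frac1m=z+\frac{\mu_\ell^2m}{1+\theta\mu_\ell m}+m\sum_{k>\ell}\mu_k^2 .
\]
This special case is the convergence statement of \cite[Theorem 1]{LY}.
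\end{remark}

\subsection{A Heuristic Explanation}

The degree-$k$ part of $A$ is a cross-Gram matrix of about $d^k/k!$ uncorrelated features. Corresponding features of $x_i$ and $y_i$ have correlation close to $\alpha^k$. Treating them as Gaussian, as in \cite{LY}, gives a matrix of negligible rank for $k<\ell$, a Wishart matrix for $k=\ell$, and an elliptic matrix for $k>\ell$. This suggests \eqref{eq:B}.

In the Hermitian case one may discard perturbations of small rank or small Frobenius norm. Here one may not: changing one entry turns a nilpotent shift into a unitary matrix. So neither the low-degree terms nor the error of a polynomial approximation can be dropped. We have to bound the determinant of the exact matrix $A-z$ from below.

\subsection{General Nonlinear Kernels}

\begin{assumption}\label{ass}
There is a complex function $f=\sum_k\mu_kh_k$ with $\sum_k\abs{\mu_k}^2<\infty$ such that:
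\begin{enumerate}
\item[(a)] $\EE f_d(\xi)q_k(\xi)\to\mu_k$ for each $k$, and $\EE\abs{f_d(\xi)}^2\to\sum_k\abs{\mu_k}^2$;
\item[(b)] if $f$ is a polynomial of degree $L$ (with $L=0$ for $f=0$), then every $f_d$ is a polynomial of degree at most $L$.
\end{enumerate}
\end{assumption}

Part (a) is what Lu and Yau deduce from their Assumption 1. The density of $\xi$ converges pointwise to the Gaussian density and is bounded by a constant multiple of it \cite[Appendix D]{LY}. By dominated convergence, \emph{every fixed kernel $f_d=f$ that is square integrable for the Gaussian measure satisfies Assumption~\ref{ass}}. So do the kernels of Theorem~\ref{thm:poly}.

\begin{theorem}\label{thm:general}
Let $\alpha\in[0,1]$. Under \eqref{eq:scaling} and Assumption~\ref{ass}, both $\varrho_A$ and $\varrho_B$ converge weakly in probability to $\varrho_\fa$.
\end{theorem}

\begin{remark}
Negative correlations are covered by replacing $f_d(x)$ with $f_d(-x)$. For $\alpha=0$, one may also keep the diagonal entries $n^{-1/2}f_d(\sqrt d\,x_i\T y_i)$. They are negligible in \eqref{eq:decomp}, and the only other change is that $\Gamma=0$ in Appendix~\ref{app:poly}.
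\end{remark}

\subsection{Examples}

Put $\gamma=\sum_{k>\ell}\abs{\mu_k}^2$ and $\gamma'=\sum_{k>\ell}\mu_k^2\alpha^{2k}$.

\begin{corollary}
In the setting of Theorem~\ref{thm:general}, the following hold.
\begin{enumerate}
\item[(a)] If $\mu_\ell=0$ and $\abs{\gamma'}<\gamma$, the limit of $\varrho_A$ is uniform on the centered ellipse with semi-axes $(\gamma\pm\abs{\gamma'})/\sqrt\gamma$ and major axis in the direction $\sqrt{\gamma'}$.
\item[(b)] If $\alpha=0$ and $\gamma+\abs{\mu_\ell}^2>0$, the limit is rotation invariant. Let
\[
\psi(s)=\gamma+\frac{\abs{\mu_\ell}^2}{1+\theta^2\abs{\mu_\ell}^2s}.
\]
For $s\ge0$ with $s\psi(s)<1$, the centered disc of radius $\sqrt{\psi(s)(1-s\psi(s))}$ has mass $1-s\psi(s)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), $\fa$ is a rotated elliptic element, whose Brown measure is given in \cite{BL}. In (b), only alternating cumulants survive, so $\fa$ is $R$-diagonal with determining series $\mathcal A(u)=u\psi(-u)$. The $S$-transform of $\fa^*\fa$ is then $S(t)=\mathcal A^{-1}(t)/(t(1+t))$ \cite[Lectures 15 and 18]{NS}. By the Haagerup--Larsen theorem \cite{HL}, the disc of radius $S(p-1)^{-1/2}$ has mass $p$. Take $p=1-s\psi(s)$.
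\end{proof}

For instance, take the sign kernel with independent data and $n\asymp d^2$. The eigenvalues obey the circular law of radius $\sqrt{1-2/\pi}$, although the matrix is built from only $O(n^{3/2})$ random variables.

\section{Related Work}\label{sec:related}

\emph{Symmetric kernel matrices}: The linear regime was treated by Cheng and Singer \cite{CS}, who introduced the orthogonal polynomial expansion, and then in \cite{DV,FM}. The polynomial regime is due to Lu and Yau \cite{LY}; Misiakiewicz \cite{Mis} independently handled a single Gegenbauer polynomial. Dubova, Lu, McKenna and Yau \cite{DLMY} extended the limit law to real $\ell>0$ and to data with i.i.d.\ coordinates having all moments. Extreme eigenvalues are studied in \cite{KNH}, and local laws for related covariance matrices in \cite{FMPW,MM}. All of these results concern self-adjoint matrices. Our Appendix~\ref{app:moments} uses the multilinear approximation of \cite{FM,DLMY}.

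\emph{Random feature matrices}: For independent data, singular values were analyzed in the linear regime in \cite{PW,BP}, where cactus graphs govern the moments as they do here. Gaussian equivalence for random feature regression in the polynomial regime is proved in \cite{HLM}. We know of no earlier limit theorem for the complex eigenvalues of \eqref{eq:A} with a nonlinear kernel and $\ell\ge1$.

\emph{Non-Hermitian random matrices}: We use Girko's reduction to logarithmic determinants, which underlies the circular law \cite{TV} and the elliptic law \cite{NO}; see \cite{HS} for recent results with variance profiles. Those theorems assume independent entries or pairs of entries. Gaussian models related to $B$ appear in \cite{ABK,CGH}. Our Section~\ref{sec:walk} adapts the method of Sah, Sahasrabudhe and Sawhney \cite{SSS}, who follow a product of singular values while rows and columns are added. The use of decoupling to treat the last row of a symmetric matrix goes back to Costello, Tao and Vu \cite{CTV}. They split that row into independent parts. This is impossible here, so we duplicate a different data point and then vary the spectral parameter.

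\section{Proof of the Main Results}\label{sec:proof}

\subsection{Outline of the Proof}

We work under Assumption~\ref{ass}. A constant kernel gives a multiple of $\boldsymbol1\boldsymbol1\T-I$, for which $\varrho_A\to\delta_0$ is immediate. We therefore assume that $f$ is not constant. Let $u_d(z)=\frac1n\log\abs{\det(A-z)}$.

\begin{lemma}\label{lem:girko}
If, for a deterministic sequence of matrices, $u_d\to U$ in Lebesgue measure on every disc, then $\varrho_A\to\varrho_\fa$ weakly.
\end{lemma}

\begin{proof}
On a fixed disc, the functions $z\mapsto\log\abs{z-\zeta}-\log(1+\abs\zeta)$ are bounded in $L^2$, uniformly in $\zeta$. So $u_d$ is bounded in $L^2$ up to an additive constant, and convergence in measure forces the constants to be bounded. Hence $u_d\to U$ in $L^1_{\rm loc}$, and we take Laplacians.
\end{proof}

We extend \eqref{eq:A} to all $i,j\in\N$, keeping the factor $n^{-1/2}$. This array is exchangeable and has the same law as its transpose. Let $A_t$ be its top left $t\times t$ corner, let $M_t=A_t-z$, and let $\cF_t$ be generated by the first $t$ data pairs. The next row and column are
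\[
\vb_t=(A_{t+1,j})_{j\le t},\qquad \vc_t=(A_{i,t+1})_{i\le t}.
\]
Since $\EE\fro{A_{n+1}}^2=O(n)$, w.h.p.\ $\norm{M_{n+1}}\le n$ for all $z$ in any fixed disc. We use this bound without comment.

The first input says that, after a perturbation of small rank, $A$ converges to $\fa$ at each diagonal entry.

\begin{proposition}\label{prop:moments}
There is a matrix $\widehat A$, given by a function of $A$ that commutes with relabeling the indices, such that $\norm{\widehat A}\le C$, $\EE\rank(A-\widehat A)=o(n)$, and
\[
p(\widehat A,\widehat A^*)_{11}\to\tau(p(\fa,\fa^*))\quad\text{in probability}
\]
for every noncommutative polynomial $p$.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:moments}.
\end{proof}

The second input consists of small ball estimates for a new row. Define
\[
\cW(\zeta)=\{w\in\CC^n:(A-\zeta)w\in\spn(e_1,e_2)\},\qquad z_k=z+kn^{-5}.
\]

\begin{proposition}\label{prop:small}
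For almost every $z$ there are $c\in(0,1)$, $r_0\in\N$ and decreasing events $\Omega_t\in\cF_t$, $t\le n$, with $\P(\Omega_n)\to1$, such that the following hold for large $d$. Call a subspace $V\subset\CC^t$ \emph{admissible} if $\norm{M_tv}\le c\norm v$ on $V$.
\begin{enumerate}
\item[(a)] On $\Omega_t$, every admissible $V$ of dimension $r\ge r_0$ satisfies $\P(\norm{\vb_t}_V\ge c(r/n)^2\mid\cF_t)\ge0.95$.
\item[(b)] On $\Omega_t$, every admissible line $V$ satisfies $\P(\norm{\vb_t}_V\ge cn^{-2}\mid\cF_t)\ge c$.
\item[(c)] For every $\delta>0$ there is $K$, independent of $z$, with the following property. Let $w_k\in\cW(z_k)$, $k\in[2K]$, be unit vectors determined by $\cF_n$ if $\alpha=1$, and by $\cF_n$ and $\vc_n$ if $\alpha<1$. Then
\[
\limsup_{d\to\infty}\P\Big(\max_k\abs{\vb_n\T w_k}\le e^{-\sqrt n/4}\Big)\le\delta.
\]
\end{enumerate}
The same statements hold for the transposed array, with $\vb_t$ and $\vc_t$ exchanged.
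\end{proposition}

\begin{proof}
See Appendix~\ref{app:poly} for polynomial $f$ and Appendix~\ref{app:general} for all other $f$.
\end{proof}

For $0\le r\le t$, put
\[
D_t(r)=\prod_{i\le t-r}\sigma_i(M_t).
\]
Part (a) will show that $D_t(r)=e^{nU(z)+o(n)}$ for $t$ near $n$ and a \emph{bounded} $r$. Part (c) will bound individual entries of $(A-z)^{-1}$. Part (b) combines these two facts into a bound on the least singular value.

\subsection{The Limiting Singular Values}

The matrix $A_t$ is $\sqrt{t/n}$ times a kernel matrix of size $t$. If $t/n\to\lambda\in[1/2,1]$, Proposition~\ref{prop:moments} therefore applies to it. The limit $\fa_\lambda$ has cumulants $\lambda^{m-1}\mathsf k_m$. Let $\nu_{z,\lambda}$ be the law of $\abs{\fa_\lambda-z}$. These laws are weakly continuous in $\lambda$ and have uniformly bounded supports.

\begin{lemma}\label{lem:macro}
For almost every $z$, the following hold.
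\begin{enumerate}
\item[(a)] If $t/n\to\lambda$, the singular value distribution of $M_t$ converges in probability to $\nu_{z,\lambda}$.
\item[(b)] We have $\nu_{z,\lambda}([0,\eta))\le C\eta^{2/5}$, uniformly in $\lambda\in[1/2,1]$. Hence $U_\lambda(z)=\int\log s\,\mathrm d\nu_{z,\lambda}$ is finite and continuous in $\lambda$.
\item[(c)] For fixed $T,r\ge0$ and $\varepsilon>0$, w.h.p.\ $D_{n-T}(r)\le e^{n(U(z)+\varepsilon)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widehat M=\widehat A_t-z$. By polynomial approximation, $h(\widehat M\widehat M^*)_{tt}\to\int h(s^2)\,\mathrm d\nu_{z,\lambda}$ in $L^1$ for continuous $h$. Exchangeability gives the same limit for the normalized trace, and the rank inequality gives (a).

For (b), take $h(x)=\eta^2/(x+\eta^2)$ with $\eta\le c$. The exchangeable matrix $h(M_tM_t^*)-h(\widehat M\widehat M^*)$ has norm at most $1$ and expected rank $o(n)$, so its diagonal entries tend to zero. Thus, in probability,
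\begin{equation}\label{eq:ridge}
\min_v\big(\norm{M_tv-e_t}^2+\eta^2\norm v^2\big)=h(M_tM_t^*)_{tt}\to\int\frac{\eta^2}{s^2+\eta^2}\,\mathrm d\nu_{z,\lambda}\ge\frac p2,
\end{equation}
where $p=\nu_{z,\lambda}([0,\eta))$. Suppose $p>0$. Let $V$ be spanned by the right singular vectors of $M_{t-1}$ with singular value at most $\eta$. By (a), w.h.p.\ $\dim V\ge pn/4$. By Proposition~\ref{prop:small}(a), with probability at least $0.9$ there is $v'\in V$ with $\vb_{t-1}\T v'=1$ and $\norm{v'}\le Cp^{-2}$. Testing \eqref{eq:ridge} with $v=(v',0)$ gives $p/2\le C\eta^2p^{-4}$, which proves (b).

For (c), bound each $\sigma_i$ by $\sigma_i+\eta$. Use (a) together with $\EE\fro A^2=O(n)$, and let $\eta\downarrow0$.
\end{proof}

\subsection{All but Boundedly Many Singular Values}\label{sec:walk}

\begin{lemma}\label{lem:walk}
For almost every $z$ and every $\delta>0$, there is $r_*\in\N$ such that for all fixed $T\ge0$ and $\varepsilon>0$,
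\[
\liminf_{d\to\infty}\P\big(D_{n-T}(r_*)\ge e^{n(U(z)-\varepsilon)}\big)\ge1-\delta.
\]
\end{lemma}

\begin{proof}
Interlacing always gives $D_{t+1}(r+1)\ge D_t(r)$. Let $R=2r_0+2$ and $c_1=c^2/4^4$. We claim that on $\Omega_t$, for $R\le r\le t$,
\begin{equation}\label{eq:down}
\P\big(D_{t+1}(r-1)\ge c_1(r/n)^4D_t(r)\mid\cF_t\big)\ge0.9.
\end{equation}
If $\sigma_{t-r+2}(M_t)>c$, this follows from $D_{t+1}(r-1)\ge D_t(r-2)\ge c^2D_t(r)$.

Otherwise, write $M_t=\sum_i\sigma_iu_iv_i^*$ and choose disjoint sets $I,J\subset\{t-r+2,\dots,t\}$ of size $\lfloor(r-1)/2\rfloor\ge\max(r_0,r/4)$. Apply Proposition~\ref{prop:small}(a) to the array and to its transpose. With probability at least $0.9$, there are unit vectors $v\in\spn(v_i)_{i\in I}$ and $u\in\spn(u_j)_{j\in J}$ with $\abs{\vb_t\T v},\abs{u^*\vc_t}\ge c(r/4n)^2$. Compress $M_{t+1}$ to the orthonormal families
\[
(u_1,\dots,u_{t-r},u,e_{t+1})\quad\text{and}\quad(v_1,\dots,v_{t-r},v,e_{t+1}).
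\]
Because $I\cap J=\emptyset$, the column of $v$ and the row of $u$ each have only one nonzero entry. The determinant therefore has modulus $D_t(r)\abs{\vb_t\T v}\abs{u^*\vc_t}$. It is at most $D_{t+1}(r-1)$, and \eqref{eq:down} follows.

Fix a small $s>0$, and set $t_0=\lceil(1-s)n\rceil$ and $t_1=n-T$. We define integers $r_t$ starting from $r_{t_0}=\lceil sn/4\rceil$, and write $X_t=r_t-R-(t_1-t)/2$. If $X_t>0$ and the event in \eqref{eq:down} occurs with $r=r_t$, we put $r_{t+1}=r_t-1$. In every other case we put $r_{t+1}=r_t+1$. Since $0.9\cdot2^{-1/2}+0.1\cdot2^{3/2}<0.92$,
\[
\EE[2^{X_{t+1}};\Omega_{t+1}]\le0.92\,\EE[2^{X_t};\Omega_t]+2^{3/2}.
\]
As $X_{t_0}\le0$, these expectations never exceed $36$. Hence $r_{t_1}\le r_*:=R+\lceil\log_2(36/\delta)\rceil$ with probability at least $1-\delta-o(1)$.

An upward step loses nothing, and a downward step occurs only when $r_t>(t_1-t)/2$. Therefore
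\[
D_{t_1}(r_{t_1})\ge D_{t_0}(r_{t_0})\prod_{1\le j\le sn}c_1\Big(\frac j{2n}\Big)^4\ge D_{t_0}(r_{t_0})\,e^{-Cns\log(1/s)}.
\]
The product $D_{t_0}(r_{t_0})$ omits a fixed positive fraction of the smallest singular values. So Lemma~\ref{lem:macro}(a,b) gives
\[
\tfrac1n\log D_{t_0}(r_{t_0})\ge(1-s)U_{1-s}(z)-Cs\qquad\text{w.h.p.}
\]
Finally, $D_{t_1}(r_*)\ge n^{-r_*}D_{t_1}(r_{t_1})$ when $r_{t_1}\le r_*$. Since $U_{1-s}(z)\to U(z)$, it remains to take $s$ small.
\end{proof}

\subsection{Entries of the Resolvent}

\begin{lemma}\label{lem:entries}
Let $z$ be uniform on a fixed disc and independent of the data, and let $G=(A-z)^{-1}$. Then w.h.p.\ $\max(\abs{G_{11}},\abs{G_{12}})\le e^{\sqrt n}$.
\end{lemma}

\begin{proof}
Let $p$ be the probability that the bound fails. Write $\vb=\vb_n$ and $\vc=\vc_n$.

\emph{Step 1: reduction to a form of rank two.} For $a=1,2$, let $S_a=\{a,3,4,\dots,n\}$. Let $R_a(z)$ be the inverse of the principal submatrix of $M_n$ on $S_a$, padded with zeros to size $n\times n$. Put $\Delta=R_1-R_2$ and $Q_a=A_{n+1,n+1}-z-\vb\T R_a\vc$. The resolvent on $S_a\cup\{n+1\}$ has the law of $G$. Its entries at $(n+1,n+1)$ and $(a,n+1)$ are
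\[
1/Q_a\qquad\text{and}\qquad-(R_a\vc)_a/Q_a.
\]
Let $\mathcal E_a$ be the event that one of these exceeds $e^{\sqrt n}$ in modulus. Given $z$ and the data with indices $3,\dots,n+1$, the events $\mathcal E_1,\mathcal E_2$ are independent and equally likely. Hence $p^2\le\P(\mathcal E_1\cap\mathcal E_2)$.

Up to sign, row $a$ of $\Delta$ is row $a$ of $R_a$. In particular $(\Delta M_n)_{11}=1$, so $\fro\Delta\ge1/n$. On $\mathcal E_a$ we thus have $\abs{Q_a}\le ne^{-\sqrt n}\fro\Delta$. As $Q_2-Q_1=\vb\T\Delta\vc$, it suffices to show that the event
\begin{equation}\label{eq:bad}
\abs{\vb\T\Delta\vc}\le\epsilon^2\fro\Delta,\qquad\epsilon:=e^{-\sqrt n/3},
\end{equation}
has vanishing probability. Rows $3,\dots,n$ of $M_n\Delta$ vanish, so the range of $\Delta(z)$ lies in $\cW(z)$. The same holds for the transposes.

\emph{Step 2: moving the spectral parameter.} Consider the entries of $\Delta$, $\Delta\vc$ and $R_ae_a$, the scalars $\vb\T\Delta\vc$ and $\vb\T R_ae_a$, and the principal minors of $M_n$ on $S_1$, $S_2$ and $S_1\cap S_2$. These are $O(n^2)$ rational functions of $z$, of degree $O(n)$. Those not identically zero have $O(n^3)$ zeros and poles in total. With probability $1-O(1/n)$, the point $z$ is at distance at least $n^{-2}$ from all of them. Each function is then constant, up to a factor $1+o(1)$, on the disc $\mathcal D$ of radius $n^{-4}$ around $z$.

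Fix $\delta>0$ and take $K$ from Proposition~\ref{prop:small}(c). The points $z_1,\dots,z_{2K}$ lie in $\mathcal D$. By Fatou's lemma, that proposition also applies with our random $z$.

\emph{Step 3: the case $\alpha<1$.} Suppose that $\norm{\Delta\vc}\le\epsilon\fro\Delta$ at $z$. Let $w_k\T$ be the longest row of $\Delta(z_k)$, normalized. Step 2 gives $\abs{w_k\T\vc}\le2\sqrt n\,\epsilon$ for all $k$. If instead $\norm{\Delta\vc}>\epsilon\fro\Delta$ at $z$ and \eqref{eq:bad} holds, then the vectors $w_k=\Delta(z_k)\vc/\norm{\Delta(z_k)\vc}$ satisfy $\abs{\vb\T w_k}\le2\epsilon$ for all $k$. By Proposition~\ref{prop:small}(c), each alternative has probability at most $\delta+o(1)$.

\emph{Step 4: the case $\alpha=1$.} Now $A=A\T$ and $\vb=\vc$. Choose continuous square roots on $\mathcal D$, using only $\cF_n$ and $z$, and put
\[
v_a=R_ae_a/\sqrt{(R_a)_{aa}},\qquad w_\pm=v_1\pm v_2.
\]
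Then $w_\pm(\zeta)\in\cW(\zeta)$. By the Schur complement formula, $R_a-v_av_a\T$ is the padded inverse on $S_1\cap S_2$. Hence $\Delta=\frac12(w_+w_-\T+w_-w_+\T)$, and
\begin{equation}\label{eq:factor}
\vb\T\Delta\vb=(\vb\T w_+)(\vb\T w_-),\qquad \fro\Delta\le\norm{w_+}\norm{w_-}\le\sqrt2\,\fro\Delta .
\end{equation}

Let $(\phi_+,\phi_-)$ be either of the pairs $(\norm{w_+},\norm{w_-})$ and $(\abs{\vb\T w_+},\abs{\vb\T w_-})$. By \eqref{eq:factor}, the parallelogram law and Step 2, both $\phi_+\phi_-$ and $\phi_+^2+\phi_-^2$ are constant on $\mathcal D$ up to an absolute factor. So are $\max\phi_\pm$ and $\min\phi_\pm$. If $\phi_+=\phi_-$ somewhere, the maximum and the minimum are comparable everywhere. If not, continuity shows that their order never changes. In both cases each of $\phi_+,\phi_-$ is constant up to an absolute factor.

Thus \eqref{eq:bad} implies that, for one choice of sign, $\abs{\vb\T w_\pm(z_k)}\le C\epsilon\norm{w_\pm(z_k)}$ for all $k$. By Proposition~\ref{prop:small}(c), each sign has probability at most $\delta+o(1)$. Since $\delta$ was arbitrary, the lemma follows.
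\end{proof}

\subsection{Convergence of $\varrho_A$}

\begin{proof}[Proof of Theorem~\ref{thm:general} for $A$]
By Lemma~\ref{lem:entries}, every subsequence has a further subsequence along which, for almost every $z$, each fixed entry of $G$ is at most $e^{\sqrt n}$ w.h.p. We work along it and fix such a $z$, outside the null sets above.

Fix $\delta>0$ and take $r_*$ from Lemma~\ref{lem:walk}. Choose $T$ so that a binomial variable with parameters $(T,c)$ is at least $r_*$ with probability at least $1-\delta$. Put $S=[n-T]$, $J=[n]\setminus S$ and $M=M_n$. Let $\varepsilon>0$ and $\vartheta=e^{-2\varepsilon n}$. By Lemmas~\ref{lem:macro}(c) and \ref{lem:walk}, with probability at least $1-\delta-o(1)$,
\[
D_{n-T}(r_*)\ge e^{n(U(z)-\varepsilon)},\qquad \sigma_{n-T-r_*}(M_{SS})=\frac{D_{n-T}(r_*)}{D_{n-T}(r_*+1)}\ge\vartheta .
\]
The right singular vectors of $M_{SS}$ with singular value below $\vartheta$ then span an admissible space $V$ of dimension $m\le r_*$.

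Given $\cF_{n-T}$, the $T$ rows of $M_{JS}$ are independent copies of $\vb_{n-T}$. We reveal them in turn, keeping a current subspace that starts as $V$. Before revealing a row $\vb$, we choose a unit vector $v$ in the current subspace. If $\abs{\vb\T v}\ge cn^{-2}$, we count a success and intersect the subspace with $\ker\vb\T$. By Proposition~\ref{prop:small}(b), we obtain $m$ successes with probability at least $1-\delta$. The successful rows and their vectors form a triangular matrix, so these rows have determinant at least $(cn^{-2})^m$ on $V$. Hence $\norm{M_{JS}v}\ge n^{-C}\norm v$ on $V$.

For $w=v+v'$ with $v\in V$ and $v'\perp V$, we now have
\[
\norm{M_{SS}w}\ge\vartheta\norm{v'},\qquad\norm{M_{JS}w}\ge n^{-C}\norm v-n\norm{v'}.
\]
So the $n\times(n-T)$ matrix $M_{\cdot S}$ has least singular value at least $\vartheta n^{-C}$. The transposed argument gives the same for $M_{S\cdot}$. By exchangeability, w.h.p.\ $\norm{G_{JJ}}\le Te^{\sqrt n}$. The identities
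\[
M_{\cdot S}G_{SJ}=I_{\cdot J}-M_{\cdot J}G_{JJ},\qquad G_{\cdot S}M_{S\cdot}=I-G_{\cdot J}M_{J\cdot}
\]
bound first $G_{SJ}$ and then $G_{\cdot S}$, and give $\norm G\le e^{5\varepsilon n}$. By interlacing, with probability at least $1-3\delta-o(1)$,
\[
\abs{\det M}\ge\norm G^{-(T+r_*)}D_{n-T}(r_*)\ge\exp\big(n[U(z)-\varepsilon-5\varepsilon(T+r_*)]\big).
\]
The numbers $T$ and $r_*$ do not depend on $\varepsilon$. Letting $\varepsilon\downarrow0$ and then $\delta\downarrow0$, and using Lemma~\ref{lem:macro}(c), we find $u_d(z)\to U(z)$ in probability.

By Fubini's theorem, for every disc $\mathcal D$,
\begin{equation}\label{eq:inmeasure}
\EE\int_{\mathcal D}\min(1,\abs{u_d-U})\to0.
\end{equation}
The initial subsequence was arbitrary, so \eqref{eq:inmeasure} holds along the full sequence. Lemma~\ref{lem:girko}, applied along almost surely convergent subsequences, finishes the proof.
\end{proof}

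\begin{proof}[Proof of Theorem~\ref{thm:poly} for $A$]
For almost every $z$, the variable $X=nu_d(z)$ is almost surely finite. With the other data fixed, $\det(A-z)$ is a polynomial of degree at most $2L$ in $(x_i,y_i)$. Let $X^{(i)}$ be the maximum of $X$ over the possible values of this pair. Lemma~\ref{lem:remez}(a) gives $\norm{X-X^{(i)}}_{L^p}\le C_p\log d$ for every $p$. If $\alpha<1$, we apply it twice: first in $y_i$ with $x_i$ at its maximizing value, and then in $x_i$ given $y_i$.

Resampling one pair therefore changes $X$ by $O(\log d)$ in $L^p$. Telescoping shows that $X\in L^p$, and Burkholder's inequality gives $\norm{X-\EE X}_{L^p}\le C_p\sqrt n\log d$. By the Borel--Cantelli lemma and Fubini's theorem, almost surely $u_d-\EE u_d\to0$ almost everywhere. Together with \eqref{eq:inmeasure}, this shows that $\EE u_d\to U$ in measure on discs. Hence $u_d\to U$ in measure almost surely, and Lemma~\ref{lem:girko} applies.
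\end{proof}

\section{The Gaussian Equivalent Model}\label{sec:gauss}

We complete the proofs by treating $B$, which we may assume is nonzero. This array is exchangeable and invariant in law under transposition, and it is symmetric when $\alpha=1$. Given the variables attached to a set of indices, the extensions by different new indices are i.i.d. Also $\EE\fro B^2=O(n)$. The proof of convergence in probability used only these facts and the two propositions, which we now verify for $B$.

Up to a diagonal matrix of norm $o(1)$, the law of $B$ is invariant under orthogonal conjugation. It is standard that w.h.p.\ $\norm B\le C$, and that Wick's formula gives the limiting $*$-moments with cumulants \eqref{eq:cum}; see \cite{NS}. Orthogonal invariance turns convergence of normalized traces into convergence of diagonal entries. So Proposition~\ref{prop:moments} holds with $\widehat B=B\,\boldsymbol1\{\norm B\le C\}$.

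For Proposition~\ref{prop:small}, we write $\vb_t=\vb'+Q\T g$. Here $Q$ is $\cF_t$-measurable, and $g$ is a standard real Gaussian vector independent of $\cF_t$ and $\vb'$, and also of $\vc_t$ if $\alpha<1$, jointly. We claim that $Q$ can be chosen so that w.h.p.
\begin{equation}\label{eq:Q}
\norm{Qv}\ge cn^{-1/2}\norm v\quad\text{on all admissible subspaces and on }\cW(z_1).
\end{equation}
If $\gamma>0$, one of the $H_k$ provides a multiple of $n^{-1/2}I$.

If $\gamma=0$, we take $Q$ proportional to $W'/\sqrt{nN_\ell}$. Then $B+\Gamma=\mu_\ell W\T W'/\sqrt{nN_\ell}$, where the entries of the diagonal matrix $\Gamma$ converge uniformly to $\mu_\ell\alpha^\ell/\theta$. Since $\norm W,\norm{W'}\le C\sqrt n$, we have $\norm{(B+\Gamma)v}\le C\sqrt n\norm{Qv}$, and likewise for each corner. For $z\ne-\mu_\ell\alpha^\ell/\theta$ this proves \eqref{eq:Q} on admissible subspaces. For $v\in\cW(z_1)$ it bounds the norm of $(v_i)_{i\ge3}$ by $C\sqrt n\norm{Qv}$. The first two columns of $W'$ are nearly orthogonal and have norm about $\sqrt{N_\ell}$, so the same bound follows for $v_1$ and $v_2$.

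By \eqref{eq:Q}, $\norm{\vb_t}_V^2$ is a nonnegative quadratic polynomial in $g$ with mean at least $c^2\dim V/n$. By the Carbery--Wright inequality \cite{CW}, it is below $\epsilon$ times its mean with probability at most $C\sqrt\epsilon$. This gives all three parts of Proposition~\ref{prop:small}.

\section{Summary and Discussion}\label{sec:summary}

The equivalence principle of Lu and Yau does not depend on self-adjointness. It holds for the complex eigenvalues, for every fixed square-integrable kernel, every correlation $\alpha$ and every polynomial scaling.

Our results have several limitations. For non-polynomial kernels we prove convergence in probability only. We obtain no analogue of the rate $d^{-1/2+\varepsilon}$ that \cite{LY} gives for real polynomial kernels. Assumption~\ref{ass}(b) excludes $d$-dependent kernels that tend to a polynomial without being polynomials of that degree. Finally, Appendix~\ref{app:general} relies on rotation invariance, so the extension to the general data of \cite{DLMY} remains open.

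\appendix

\section{Proof of Proposition~\ref{prop:moments}}\label{app:moments}

\emph{Multilinear approximation}: For $I\subset[d]$, write $g^I=\prod_{a\in I}g(a)$, and let $N_k=\binom dk$. Let $X_k$ have zero diagonal and off-diagonal entries
\[
(X_k)_{ij}=(nN_k)^{-1/2}\sum_{\abs I=k}g_i^I(g_j')^I .
\]
The sum is an elementary symmetric polynomial in the i.i.d.\ variables $\zeta_a=g_i(a)g_j'(a)$. Newton's identities express it through the power sums $d^{-m/2}\sum_a\zeta_a^m$. In every $L^p$, the first power sum is $\sqrt d\,x_i\T y_j+o(1)$, the second tends to $1$, and the others tend to $0$. Comparison with the generating function $e^{tx-t^2/2}$ gives $\sqrt n(X_k)_{ij}-h_k(\sqrt d\,x_i\T y_j)\to0$ in $L^2$.

For $k<\ell$, the matrix $X_k$ has rank at most $N_k=o(n)$, up to diagonal entries of $L^2$ norm $O(\sqrt{N_k/n})$. Fix $L'\ge\ell$ and put $A'=\sum_{\ell\le k\le L'}\mu_kX_k$. Assumption~\ref{ass}(a) yields
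\begin{equation}\label{eq:decomp}
A=A'+R+E,\qquad\rank R=o(n),\qquad\limsup\tfrac1n\EE\fro E^2\le\sum_{k>L'}\abs{\mu_k}^2 .
\end{equation}

\emph{Moments}: Let $Z$ be a word in the matrices $X_k,X_k\T$ with $k\ge\ell$. Expand $\EE Z_{11}$ as a sum over closed walks, and $\EE Z_{11}^2$ as a sum over pairs of closed walks with a common root. Group the terms by the connected loopless multigraph that they trace. Suppose that it has $v$ vertices and $q$ edges, and that the edge $e$ comes from $X_{k_e}$.

Next expand over the labels $I_e$. By sign symmetry, a labeling contributes only if each set $F_a=\{e:a\in I_e\}$ has even degree at every vertex. Let $\lambda_e\ge2$ be the length of the shortest cycle through $e$. Then $\abs{F_a}\ge\lambda_e$ whenever $e\in F_a$. So the number $s$ of nonempty sets $F_a$ satisfies
\begin{equation}\label{eq:colors}
s=\sum_e\sum_{a\in I_e}\frac1{\abs{F_a}}\le\sum_e\frac{k_e}{\lambda_e},
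\end{equation}
with equality only if each of them is a cycle. We also have
\begin{equation}\label{eq:cycles}
\sum_e1/\lambda_e\le q-v+1 .
\end{equation}
Indeed, insert the edges in a uniformly random order. Exactly $q-v+1$ insertions close a cycle. The edge $e$ does so with probability at least $1/\lambda_e$, and with strictly larger probability if it lies on a second cycle.

Since $k_e\ge\ell$ and $\lambda_e\ge2$, \eqref{eq:colors} and \eqref{eq:cycles} give $s-\sum_ek_e/2\le\ell(q/2-v+1)$. Each of the boundedly many possible multisets of nonempty sets $F_a$ contributes
\[
O\big(n^{v-1-q/2}d^{\,s-\sum_ek_e/2}\big)=O(1).
\]
The contribution is $o(1)$ unless every edge lies on exactly one cycle, each cycle carries a single label, and different cycles carry disjoint labels. In such a cactus, a cycle of length $m$ and degree $k$ has weight $(n/N_k)^{m/2-1}\alpha^{kj}$. Here $j$ counts its vertices at which a factor $g$ meets a factor $g'$. After the coefficients $\mu_k$ are included, the limits of these weights are the cumulants \eqref{eq:cum}.

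The cacti traced by one closed walk correspond to the noncrossing partitions of its steps without singletons. In a cactus traced by two closed walks, each walk is a union of cycles. The walks can then share only the root, since a second common vertex would create a cycle using edges of both. So the second moment factorizes. We conclude that
\begin{equation}\label{eq:L2}
p(A',A'^*)_{11}\to\tau(p(\fa',\fa'^*))\quad\text{in }L^2,
\end{equation}
where $\fa'$ is defined with $\mu_k=0$ for $k>L'$. In the Fock space realization, $\norm{\fa-\fa'}\to0$ as $L'\to\infty$.

\emph{Truncation}: Let $C_0$ exceed the right side of \eqref{eq:norm} by $1$. Let $\chi$ be odd, continuous and compactly supported, with $\chi(s)=s$ on $[-C_0,C_0]$. For $X=\sum_i\sigma_iu_iv_i^*$, set $\widehat X=\sum_i\chi(\sigma_i)u_iv_i^*$. By \eqref{eq:L2},
\[
\tfrac1n\EE\sum_i\sigma_i(A')^p\,\boldsymbol1\{\sigma_i(A')>C_0-1/2\}\to0\quad\text{for every }p.
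\]
Hence \eqref{eq:L2} also holds for $\widehat{A'}$. Moreover $\EE\rank(A-\widehat A)\le o(n)+4\EE\fro E^2$, and since $L'$ is arbitrary this rank is $o(n)$.

The matrix $\widehat X$ is a block of $\chi$ applied to the Hermitian dilation of $X$, and $\chi$ is a uniform limit of linear combinations of resolvents. The resolvent identity and \eqref{eq:decomp} therefore show that $\limsup_d\frac1n\EE\fro{\widehat A-\widehat{A'}}^2\to0$ as $L'\to\infty$. Both matrices are bounded, so the same holds for any polynomial in them. Exchangeability transfers this to the $(1,1)$ entry, which completes the proof. \qed

\section{Small Ball Estimates for Polynomial Kernels}\label{app:poly}

We use the Remez inequality \cite{BE} in the following form. A nonzero trigonometric polynomial of degree at most $L$ is below $\epsilon$ times its maximum modulus on a set of measure at most $C_L\epsilon^{1/(2L)}$.

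\begin{lemma}\label{lem:remez}
Let $F$ be a nonzero polynomial function of bounded degree on the unit sphere.
\begin{enumerate}
\item[(a)] If $x$ is uniform, or has the law of $x_1$ given $y_1$ with $\alpha<1$, then $\P(\abs{F(x)}\le\epsilon\norm F_\infty)\le Cd\,\epsilon^c$.
\item[(b)] If $x$ is uniform and $F\ge0$, then $\P(F(x)\le\epsilon\,\EE F)\le C\epsilon^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For uniform $x$, use polar coordinates around a maximum point of $\abs F$. The polar angle has density at most $C\sqrt d$, and the Remez inequality on each meridian gives (a).

Given $y_1=y$, write $x=y\cos\varphi+w\sin\varphi$, where $w$ is uniform on the sphere of $y^\perp$ and independent of $\varphi$. The angle $\varphi$ is the argument of the planar vector $(g_1\T y,\norm{g_1-(g_1\T y)y})$. Its coordinates are independent, with bounded densities and first moments $O(\sqrt d)$. Integrating along rays shows that $\varphi$ has density at most $C\sqrt d$. Let $\varphi_*$ be the angle of a maximum point. Apply the uniform case to $w\mapsto F(y\cos\varphi_*+w\sin\varphi_*)$ and then the Remez inequality in $\varphi$, each at level $\sqrt\epsilon$.

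For (b), let $x'$ be an independent copy of $x$. Given the great circle through both points, $x$ is uniform on it. So $\P(F(x)\le2\epsilon F(x'))\le C\epsilon^c$. The $L^1$ and $L^2$ norms of $F$ are comparable uniformly in $d$, by hypercontractivity on the sphere \cite{Beck}. Hence $\P(F(x')\ge\EE F/2)\ge c$, and (b) follows by independence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small} when $f$ has degree $L\ge1$]
For $v\in\CC^t$, let $F_v(x)=\sum_jv_jf_d(\sqrt d\,x\T y_j)$. Let $\Gamma$ be diagonal with entries $\Gamma_i=n^{-1/2}f_d(\sqrt d\,x_i\T y_i)$. Then
\begin{equation}\label{eq:eval}
\vb_t\T v=n^{-1/2}F_v(x_{t+1}),\qquad n^{-1/2}F_v(x_i)=(M_tv)_i+(z+\Gamma_i)v_i\quad(i\le t).
\end{equation}
W.h.p.\ $\max_i\abs{x_i\T y_i-\alpha}\le d^{-1/2}\log d$. So the $\Gamma_i$ converge uniformly to one point of $\CC\cup\{\infty\}$. For all $z$ with at most one exception, we may therefore include in $\Omega_t$ the condition $\min_{i\le t}\abs{z+\Gamma_i}\ge2c_0$, for some $c_0>0$. We take $c\le c_0$.

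Let $V$ be admissible of dimension $r$, with orthonormal basis $(v^{(s)})$. Consider the evaluation map $F\mapsto(n^{-1/2}F(x_i))_{i\le t}$ on polynomials of degree at most $L$, equipped with the $L^2$ norm of the sphere. The reproducing kernel of this space is constant on the diagonal and equals its dimension. So the map has squared Hilbert--Schmidt norm at most $Cd^L$. By \eqref{eq:eval}, its composition with $v\mapsto F_v$ has $r$ singular values at least $c_0$ on $V$. The Cauchy--Schwarz inequality for the trace norm gives $(c_0r)^2\le Cd^L\sum_s\norm{F_{v^{(s)}}}_{L^2}^2$. With $\omega=n/d^L$, this reads
\begin{equation}\label{eq:mean}
\EE[\norm{\vb_t}_V^2\mid\cF_t]\ge c'\omega(r/n)^2 .
\end{equation}

We claim that the left side is always at least $c'(r/n)^4$. This is clear if $L\le\ell$. If $L>\ell$, then $\omega\to0$, and by Markov's inequality we may include in $\Omega_t$ the condition
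\[
\sum_{i\ne j\le t}P_L(y_i\T y_j)^2\le n\sqrt\omega.
\]
Keeping only the degree-$L$ harmonic of $F_v$, we bound the left side of \eqref{eq:mean} from below by $c'(r-\sqrt{rn}\,\omega^{1/4})/n$. This suffices when $r/n\ge4\sqrt\omega$, and \eqref{eq:mean} suffices otherwise. Lemma~\ref{lem:remez}(b), applied to $\norm{\vb_t}_V^2$, now gives (a) with $r_0=1$, and hence (b).

For (c), we use only the first vector $w\in\cW(z_1)$. By \eqref{eq:eval}, $\abs{w(i)}\le C\norm{F_w}_\infty$ for $i\ge3$. Suppose that $\abs{w(1)}\ge\abs{w(2)}$; the other case is symmetric. We have
\[
F_w(y_1)=w(1)f_d(\sqrt d)+w(2)f_d(\sqrt d\,y_1\T y_2)+O(n^C\norm{F_w}_\infty).
\]
Here $\abs{f_d(\sqrt d)}\to\infty$, while the second kernel value is bounded in probability. Thus w.h.p.\ $\norm{F_w}_\infty\ge n^{-C}$ for all unit $w\in\cW(z_1)$. Since $\vc_n$ is determined by $\cF_n$ and $y_{n+1}$, Lemma~\ref{lem:remez}(a) shows that the probability in (c) tends to zero.
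\end{proof}

\section{Small Ball Estimates for Non-Polynomial Kernels}\label{app:general}

In this appendix, infinitely many $\mu_k$ are nonzero. The idea is to combine the rows of several data points on a circle so that all low-degree harmonics cancel. The coordinates of the resulting vector have nearly the moments of independent variables, up to order four.

\subsection{A Decorrelation Estimate}

\begin{lemma}\label{lem:decor}
Let $(w,w')$ be a uniform orthonormal pair in $\R^{d-1}$. Let $\Psi(u)=\psi(w\T u,w'^{\mathsf T}u)$ be square integrable on the unit sphere and orthogonal to the polynomials in $u$ of degree less than $m$. Let $u_0,\dots,u_j$, $j\le3$, be unit vectors with pairwise inner products at most $2d^{-1/3}$ in modulus. If $Z$ is a function of $(w\T u_i,w'^{\mathsf T}u_i)_{1\le i\le j}$, then
\[
\abs{\EE\,\Psi(u_0)Z}\le C_md^{-m/4}\norm{\Psi(u_0)}_{L^2}\norm Z_{L^2}.
\]
\end{lemma}

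\begin{proof}
Let $O$ be a Haar orthogonal matrix fixing $u_1,\dots,u_j$. By invariance, we may replace $\Psi(u_0)$ on the left by $\EE_O\Psi(Ou_0)$. Expanding the isotropic field $\Psi$ in spherical harmonics gives
\[
\EE\abs{\EE_O\Psi(Ou_0)}^2=\sum_{k\ge m}a_k\,\EE_OP_k(u_0\T Ou_0),\qquad a_k\ge0,\quad\sum_ka_k=\EE\abs{\Psi(u_0)}^2,
\]
with $P_k$ taken in dimension $d-1$. Laplace's formula states that $P_k(s)=\EE(s+\mathrm i\sqrt{1-s^2}\,\omega)^k$, where $\omega$ is a coordinate of a uniform unit vector in $\R^{d-2}$ \cite{AH}. The base has modulus at most $1$, so $\abs{P_k(s)}\le\EE(s^2+\omega^2)^{m/2}$ for $k\ge m$.

The projection of $u_0$ on the span of the other vectors has squared norm $O(d^{-2/3})$. Hence $u_0\T Ou_0$, like $\omega$, is $O(d^{-1/2})$ in every $L^p$. The displayed sum is thus at most $C_md^{-m/2}\sum_ka_k$, and the Cauchy--Schwarz inequality finishes the proof.
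\end{proof}

\subsection{Projections of a Row}

\begin{lemma}\label{lem:row}
Let $y_1,\dots,y_t$, $t\le n$, be deterministic unit vectors with $\abs{y_i\T y_j}\le d^{-1/3}$ for $i\ne j$. Put $\vf(x)=(f_d(\sqrt d\,x\T y_j))_{j\le t}$. Let $(x,y)$ be a data pair with a fixed correlation $\alpha_0\in[0,1)$. The following hold for large $d$, uniformly in the $y_j$.
\begin{enumerate}
\item[(a)] For every $\delta>0$ there are $c>0$ and $r_0$ with the following property. Let $r\ge r_0$, and let $\widetilde\Pi$ be a deterministic orthogonal projection of rank at most $4r$. If $\Pi\le\widetilde\Pi$ is a projection of rank $r$ determined by $y$, then $\P(\norm{\Pi\vf(x)}^2\le cr)\le\delta$.
\item[(b)] There is $c>0$ such that $\P(\abs{v\T\vf(x)}\ge c)\ge c$ for every deterministic unit vector $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: cancelling the low degrees.} Let $s=x\T y$ and $\mathcal H=\sigma(y,s)$. Given $\mathcal H$, let $(w,w')$ be a uniform orthonormal pair in $y^\perp$, and put
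\[
x(\varphi)=sy+\sqrt{1-s^2}\,(w\cos\varphi+w'\sin\varphi).
\]
Each $(x(\varphi),y)$ has the law of $(x,y)$. Fix an integer $m>20\ell$ and $\lceil4m/\delta\rceil$ distinct angles $\varphi_a\in[0,\pi/2]$. If the event in (a) has probability greater than $\delta$, then with probability at least $\delta/2$ it occurs for at least $2m$ of the points $x(\varphi_a)$.

For each set $J$ of $2m$ angles, choose real weights $(\lambda_a)_{a\in J}$ with $\sum_a\abs{\lambda_a}=1$ that annihilate the trigonometric polynomials of degree less than $m$. This is possible because those polynomials form a space of dimension $2m-1$. For a function $h$, define
\[
\beta_j^h=\sum_{a\in J}\lambda_a\,h(\sqrt d\,x(\varphi_a)\T y_j).
\]
If the event occurs for all $a\in J$, then $\norm{\Pi\beta^{f_d}}^2\le cr$. There are boundedly many sets $J$. So it suffices to find, for one $J$ and any $\delta'>0$, constants $c,r_0$ such that
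\begin{equation}\label{eq:goal}
\P(\norm{\Pi\beta^{f_d}}^2\le cr)\le\delta'.
\end{equation}

Let $\EE'$ denote expectation restricted to the event $\max_j\abs{y\T y_j}\le d^{-1/3}$, which holds w.h.p. On this event, the normalized projections $u_j$ of the $y_j$ on $y^\perp$ satisfy the hypothesis of Lemma~\ref{lem:decor}. Given $\mathcal H$, we can write $\beta_j^h=\Psi_j(u_j)$. The degree-$k$ harmonic of $\Psi_j(u)$ is a multiple of
\[
\sum_a\lambda_aP_k(w\T u\cos\varphi_a+w'^{\mathsf T}u\sin\varphi_a),
\]
which vanishes for $k<m$. As $C_md^{-m/4}\le n^{-5}$, we obtain
\begin{equation}\label{eq:decor}
\abs{\EE[\beta_j^hZ\mid\mathcal H]}\le n^{-5}\,\EE[\abs{\beta_j^h}^2\mid\mathcal H]^{1/2}\,\EE[\abs Z^2\mid\mathcal H]^{1/2}
\end{equation}
whenever $Z$ is a function of at most three other coordinates of $\beta^h$.

\emph{Step 2: the conditional variances.} Let $Z_0,Z_1,Z_2$ be independent standard normal variables, and set
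\[
\varsigma_h^2=\EE\Big[\Big|\sum_a\lambda_ah\Big(\alpha_0Z_0+\sqrt{1-\alpha_0^2}\,(Z_1\cos\varphi_a+Z_2\sin\varphi_a)\Big)\Big|^2\,\Big|\,Z_0\Big].
\]
Almost surely, the function $f(\alpha_0Z_0+\sqrt{1-\alpha_0^2}\;\cdot\,)$ is square integrable and is not a polynomial. If $\widehat f_k$ are its Hermite coefficients, then
\[
\varsigma_f^2=\sum_k\abs{\widehat f_k}^2\sum_{a,a'}\lambda_a\lambda_{a'}\cos^k(\varphi_a-\varphi_{a'}).
\]
The inner sums are nonnegative and tend to $\sum_a\lambda_a^2>0$. Hence $\varsigma_f>0$ almost surely. Choose $\eta>0$ with $\P(\varsigma_f^2\le2\eta)<\delta'/32$.

Let $h=\sum_{k\le L'}\mu_kh_k$ and $h'=f_d-h$. Write $\beta=\beta^h$ and $s_j^2=\EE[\abs{\beta_j}^2\mid\mathcal H]$. The law of $s_j^2$ does not depend on $y_j$, and it converges to that of $\varsigma_h^2$ because $h$ is a polynomial. Also $\varsigma_h\to\varsigma_f$ in $L^2$ as $L'\to\infty$. For large $L'$ and then large $d$, we thus have $\P(s_j^2<\eta)\le\delta'/32$. By Markov's inequality, with probability at least $1-\delta'/4$,
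\begin{equation}\label{eq:main}
\sum_j\Pi_{jj}s_j^2\ge\eta\Big(r-\sum_j\widetilde\Pi_{jj}\boldsymbol1\{s_j^2<\eta\}\Big)\ge\frac{\eta r}2 .
\end{equation}
By \eqref{eq:decor},
\[
\EE'\norm{\Pi\beta^{h'}}^2\le\EE'\norm{\widetilde\Pi\beta^{h'}}^2\le5r\,\EE\abs{h'(\xi)}^2.
\]
The last expectation tends to $\sum_{k>L'}\abs{\mu_k}^2$. We fix $L'$ so large that, in addition, $\norm{\Pi\beta^{h'}}^2\le\eta r/16$ with probability at least $1-\delta'/4$.

\emph{Step 3: concentration.} All moments of $\beta_j$ are bounded. Put $\chi_j=\EE[\abs{\beta_j}^4\mid\mathcal H]^{1/2}$, and split
\[
\norm{\Pi\beta}^2-\sum_j\Pi_{jj}s_j^2=\sum_{i\ne j}\Pi_{ij}\bar\beta_i\beta_j+\sum_j\Pi_{jj}(\abs{\beta_j}^2-s_j^2).
\]
In the second moment of the first sum, the terms with an unrepeated index total $O(1/n)$, by \eqref{eq:decor}. The remaining terms are at most
\[
2\EE\sum_{i,j}\abs{\Pi_{ij}}^2\chi_i\chi_j\le2\EE\sum_i\Pi_{ii}\chi_i^2\le2\sum_i\widetilde\Pi_{ii}\,\EE\chi_i^2\le Cr .
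\]
For the second sum, apply Lemma~\ref{lem:decor} with $m=1$ to $\abs{\Psi_j}^2-s_j^2$. Its second moment under $\EE'$ is at most
\[
\EE\sum_j\widetilde\Pi_{jj}\chi_j^2+Cd^{-1/4}\,\EE\Big(\sum_j\widetilde\Pi_{jj}\chi_j\Big)^2\le Cr+Cd^{-1/4}r^2 .
\]
For large $r_0$ and $d$, the two sums together are therefore at most $\eta r/4$ in modulus, with probability at least $1-\delta'/4$. With \eqref{eq:main} and the bound on $\beta^{h'}$, this gives $\norm{\Pi\beta^{f_d}}\ge\sqrt{\eta r}/4$. We have proved \eqref{eq:goal} and (a).

\emph{Step 4: a single vector.} Fix one set $J$, and let $\bar s^2=\EE\varsigma_f^2>0$. By \eqref{eq:decor}, for large $L'$ and $d$,
\[
\EE'\abs{v\T\beta^h}^2\ge(3\bar s/4)^2,\qquad\EE'\abs{v\T\beta^{h'}}^2\le(\bar s/4)^2,\qquad\EE'\abs{v\T\beta^h}^4\le C.
\]
Let $p=\P(\abs{v\T\beta^{f_d}}>\bar s/8)$. The triangle and H\"older inequalities give
\[
\bar s/2\le(\EE'\abs{v\T\beta^{f_d}}^2)^{1/2}\le\bar s/8+\bar s/4+(Cp)^{1/4},
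\]
so $p\ge c$. On this event, one of the $2m$ identically distributed variables $\abs{v\T\vf(x(\varphi_a))}$ exceeds $\bar s/8$. This proves (b).
\end{proof}

\subsection{Linear Independence at Nearby Spectral Parameters}

\begin{lemma}\label{lem:indep}
Fix $z$ and $K$. W.h.p., for all unit vectors $w_k\in\cW(z_k)$, $k\in[2K]$, there is a set $I\subset[2K]$ of size $K$ such that
\[
\Big\lVert\sum_{k\in I}\lambda_kw_k\Big\rVert\ge n^{-14K}\max_{k\in I}\abs{\lambda_k}\qquad\text{for all }\lambda\in\CC^I.
\]
\end{lemma}

\begin{proof}
We first show that w.h.p., for all polynomials $p_1,p_2$ of degree at most $K$,
\begin{equation}\label{eq:krylov}
\norm{p_1(A)e_1+p_2(A)e_2}\ge c\max_{\abs\zeta\le\abs z+1}\big(\abs{p_1(\zeta)}+\abs{p_2(\zeta)}\big).
\end{equation}
Off-diagonal entries of a bounded exchangeable matrix are $O(n^{-1/2})$ in $L^2$. By Proposition~\ref{prop:moments}, the Gram matrix of the vectors $\widehat A^je_a$, for $0\le j\le K$ and $a=1,2$, therefore converges to $I_2\otimes(\tau(\fa^{*j}\fa^k))_{j,k}$. This limit is positive definite: applied to the vacuum, $\fa^j$ gives the $j$th tensor power of the nonzero vector $(Y_k)_k$, plus tensors of lower order.

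Let $\Pi$ project on the sum of the ranges of $A^j-\widehat A^j$, $j\le K$. Its expected rank is $o(n)$, so $\EE\norm{\Pi\widehat A^je_a}^2=\frac1n\EE\fro{\Pi\widehat A^j}^2\to0$. The vectors $(I-\Pi)A^je_a=(I-\Pi)\widehat A^je_a$ thus have the same limiting Gram matrix, and \eqref{eq:krylov} follows.

Now put $\rho_k=(A-z_k)w_k\in\spn(e_1,e_2)$. There is a set $I$ of size $K$ on which either all $\norm{\rho_k}\le n^{-7K}$ or all $\norm{\rho_k}>n^{-7K}$. Let $w=\sum_{k\in I}\lambda_kw_k$ with $\max_k\abs{\lambda_k}=\abs{\lambda_j}=1$. Define $\pi_k(\zeta)=\prod_{i\in I\setminus\{k\}}(\zeta-z_i)$, so that $\abs{\pi_j(z_j)}\ge n^{-5K}$.

In the first case, $\norm{\pi_j(A)w_k}\le n^{-6K}$ for $k\ne j$, and $\norm{\pi_j(A)w_j-\pi_j(z_j)w_j}\le Kn^{-6K}$. Hence
\[
n^K\norm w\ge\norm{\pi_j(A)w}\ge n^{-5K}-2Kn^{-6K}.
\]
In the second case,
\[
\prod_{i\in I}(A-z_i)\,w=\sum_{k\in I}\lambda_k\pi_k(A)\rho_k=p_1(A)e_1+p_2(A)e_2,
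\]
where $p_1(z_j)e_1+p_2(z_j)e_2=\lambda_j\pi_j(z_j)\rho_j$. By \eqref{eq:krylov}, $n^K\norm w\ge cn^{-12K}$. In both cases $\norm w\ge n^{-14K}$ for large $d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small} when $f$ is not a polynomial]
Let $\Omega_t$ be the event that $\abs{x_i\T x_j}$ and $\abs{y_i\T y_j}$ are at most $d^{-1/3}$ for all distinct $i,j\le t$. Then $\P(\Omega_n)\to1$. We have $\norm{\vb_t}_V=n^{-1/2}\norm{\Pi\vf(x_{t+1})}$, where $\Pi$ projects on the complex conjugate of $V$. Parts (a) and (b) thus follow from Lemma~\ref{lem:row}, applied with an auxiliary independent $y$ and $\widetilde\Pi=\Pi$.

For (c), take $K=r_0(\delta)$ from Lemma~\ref{lem:row}(a). We use the pair $(x_{n+1},y_{n+1})$ if $\alpha<1$, and an auxiliary independent $y$ if $\alpha=1$. For almost every $z$, almost surely no $z_k$ is an eigenvalue of $A$. The $\cF_n$-measurable space $\sum_{k\le2K}\cW(z_k)$ then has dimension at most $4K$. It contains the $K$-dimensional space $V=\spn(w_k)_{k\in I}$ given by Lemma~\ref{lem:indep}, and $V$ is determined by $\cF_n$ and $y$. On the event in (c),
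\[
\norm{\vb_n}_V\le Kn^{14K}e^{-\sqrt n/4}=o(n^{-1/2}).
\]
By Lemma~\ref{lem:row}(a), this has probability at most $\delta+o(1)$.
\end{proof}

\end{document}
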